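# THE SIZE OF REMAINDER TERMS IN $L^1$ AND $L^p$ HARDY INEQUALITIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to a universal factor, the best constant of every rearrangement invariant remainder term in the weighted $L^p$ Hardy inequalities involving the distance to the boundary of a mean convex set. It is comparable to the best constant of the corresponding inequality with no Hardy term, and the factor depends neither on the set, nor on the norm, nor on the dimension. The optimal factor is found for $p=1$. It is also found for the Brezis–Marcus problem, where the comparison extends to all eigenvalues. Finally, we show that balls do not minimize the Brezis–Marcus constant among convex sets of given volume or diameter.

# 1 Introduction

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be open and let $d(x):=\mathrm{dist}(x,\mathbb R^n\setminus\Omega)$. If $\Omega$ is convex and $p>1$, then

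$$\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{d^p}\,dx\ge0,\qquad u\in C_c^\infty(\Omega),\tag{1.1}$$

and the constant cannot be increased. Nevertheless, the left hand side controls other norms of $u$. For $p=2$ this was discovered by Maz'ya [Mz], for the critical Sobolev norm on a half-space, and by Brezis and Marcus [BrM], for the $L^2$ norm on bounded convex sets. Two questions have driven the subject since then: which norms can be added, and how does the best constant depend on $\Omega$?

These questions have been studied one norm at a time. For the $L^p$ norm there are lower bounds in terms of the diameter [BrM], the volume [HHL], [T], [EL], the inner radius [FMT1], [AW], and the mean curvature [LLL], [P]. The critical Sobolev norm was added in [FMT2] for $2\le p<n$, on bounded smooth domains with $-\Delta d\ge0$, with a constant depending on the domain. For convex sets this dependence was removed in [FL], and the range $1<p<2$ was settled recently in [BKS]. For $p\ge n$ see [FP]. The weighted case $p=1$, which is our starting point, is the subject of Psaradakis' paper [P].

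Here we answer both questions for all rearrangement invariant norms at once. Our only assumption is that, for some $k\in[1,n]$,

$$\Delta d\le\frac{k-1}d\quad\text{in }\Omega,\text{ in the sense of distributions.}\tag{C$_k$}$$

Condition $(C_1)$ comes from [BFT]. It holds for convex sets, and for bounded $C^2$ domains it is equivalent to mean convexity ([Gr], [LLL], [P]). Condition $(C_n)$ holds for every open set ([P], Lemma 2.1). For $p\ge1$ and $s>k$ we put

$$E[u]:=\int_\Omega\frac{|\nabla u|^p}{d^{s-p}}\,dx,\qquad I[u]:=E[u]-\gamma^p\int_\Omega\frac{|u|^p}{d^s}\,dx,\qquad\gamma:=\frac{s-k}p .$$

Then $I[u]\ge0$, and (1.1) is the case $k=1$, $s=p$. Given a norm $N$, set

$$\mathcal B(N):=\inf\frac{I[u]}{N(u)^p},\qquad\mathcal S(N):=\inf\frac{E[u]}{N(u)^p},$$

the infima being over $C_c^\infty(\Omega)\setminus\{0\}$. Thus $\mathcal B$ is the best remainder constant, while $\mathcal S$ is an ordinary Poincaré–Sobolev constant of $\Omega$. Our main result is the following.

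**Theorem A** *Let $p>1$, $s>k$, $\alpha<\gamma$ and $\beta>-k$. There is $c=c(p,s,k,\alpha,\beta)>0$ with the following property. If $\Omega$ satisfies $(C_k)$, $\|\cdot\|_X$ is a rearrangement invariant norm on $(\Omega,d^\beta dx)$, and $N(u)=\|d^{-\alpha}u\|_X$, then*

$$c\,\mathcal S(N)\le\mathcal B(N)\le\mathcal S(N).\tag{1.2}$$

Taking $k=1$, $s=p$ and $\alpha=\beta=0$, we see that any Lebesgue, Lorentz or Orlicz norm controlled by $\|\nabla u\|_p$ on $\Omega$ is also controlled by the left hand side of (1.1). The loss in the constant depends on $p$ alone. A weighted norm $(\int d^b|u|^q)^{1/q}$ is covered whenever $b>-k-q\gamma$. The Hardy term itself ($q=p$, $b=-s$) lies on the boundary of this range, and (1.2) fails for it in a half-space. Some consequences are listed in §3.2.

For $p=1$ we obtain the optimal factor.

**Theorem B** *Let $p=1$, $s>k$, and let $\Omega$ satisfy $(C_k)$. For every rearrangement invariant norm $N$ on $(\Omega,dx)$,*

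$$\frac{(s-1)^{s-1}}{s^s}\,\mathcal S(N)\le\mathcal B(N)\le\mathcal S(N).\tag{1.3}$$

*If $k=1$, $\Omega$ is an infinite strip and $N$ is the $L^1$ norm, the first inequality is an equality.*

We also obtain the optimal factor in the problem of Brezis and Marcus, that is, for $k=1$, $p=s=2$ and the $L^2$ norm. Let $\Lambda_j(\Omega)$ and $\lambda_j(\Omega)$ be the $j$-th min-max values of $I[u]/\|u\|_2^2$ and $\|\nabla u\|_2^2/\|u\|_2^2$ on $C_c^\infty(\Omega)$. So $\Lambda_1$ is the Brezis–Marcus constant, and the $\lambda_j$ are the Dirichlet eigenvalues when the spectrum is discrete. Let $z_0=0.940\ldots$ be Lamb's constant, the first positive root of the Bessel equation $J_0(z)=2zJ_1(z)$, and put

$$c_0:=4z_0^2/\pi^2=0.358\ldots$$

**Theorem C** *If $\Omega$ satisfies $(C_1)$, then for all $j\ge1$*

$$c_0\,\lambda_j(\Omega)\le\Lambda_j(\Omega)\le\lambda_j(\Omega).\tag{1.4}$$

*For an infinite strip the first inequality is an equality for every $j$.*

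Every lower bound for Dirichlet eigenvalues thus becomes an improved Hardy inequality. The inequalities of Faber–Krahn, Cheeger and Li–Yau give

**Corollary** *Let $\Omega$ satisfy $(C_1)$ and have finite volume. Denote by $h(\Omega)$ its Cheeger constant and by $B$ the unit ball. Then*

$$\Lambda_1(\Omega)\ge c_0\lambda_1(B)\Big(\frac{|B|}{|\Omega|}\Big)^{2/n},\qquad\Lambda_1(\Omega)\ge\frac{c_0}4h(\Omega)^2,\qquad\Lambda_j(\Omega)\ge c_0\frac{4\pi^2n}{n+2}\Big(\frac j{|B||\Omega|}\Big)^{2/n}.$$

In every dimension, the first bound is within the factor $c_0$ of the best possible one. Its constant grows like $n^2$. The constants obtained in [HHL] and [EL] for convex sets grow like $n$, although that of [EL] is larger in low dimensions.

The exact constants in terms of the volume and of the diameter are unknown (see [GN]), and the natural guess is that they are attained by balls. This is false.

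**Theorem D** *Let $n\ge2$ and $\Omega_\delta:=B\cap\{x_n<1-\delta^2\}$. For all sufficiently small $\delta>0$,*

$$\Lambda_1(\Omega_\delta)<\Lambda_1(B).$$

*In particular, $\Lambda_1$ is not monotone under inclusion, and balls do not minimize it among convex sets of given volume, perimeter or diameter.*

We do not identify the minimizing sets, nor the best value of $c$ in Theorem A.

The proofs use familiar tools: the integration by parts behind the $L^1$ inequalities of [P], the ground state representation of [BFT], Maz'ya's dyadic truncation [Mz], and the Bessel profile of [AW]. The new step is to cut $u$ off near the boundary so that the *full* energy of the result is controlled by the Hardy difference of $u$. In Theorem A the cut is made at a different depth on each level set, chosen so that a fixed fraction of that level set survives.

Notation and a basic identity are set out in §2. Theorem A and its consequences are proved in §3. Theorems B, C and D are proved in §4, §5 and §6, respectively.

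# 2 The Hardy difference in sets satisfying $(C_k)$

Let $\nu=d^\beta dx$, and let $u^*$ denote the decreasing rearrangement of $|u|$ with respect to $\nu$. The only property of a rearrangement invariant norm that we use is the Hardy–Littlewood–Pólya principle ([BS], Chapter 2, Theorem 4.6):

$$\int_0^ru^*\le\int_0^rw^*\ \text{ for all }r>0\quad\Longrightarrow\quad\|u\|_X\le\|w\|_X.\tag{2.1}$$

It may be taken as the definition. All functions to which we apply it are bounded and have compact support in $\Omega$.

We write $\mathrm{Lip}_c$ for the Lipschitz functions with compact support in $\Omega$. By mollification, $C_c^\infty(\Omega)$ may be replaced by $\mathrm{Lip}_c$ in the definitions of $\mathcal B$, $\mathcal S$, $\Lambda_j$ and $\lambda_j$. For $\mathcal B$ and $\mathcal S$ it suffices to consider $u\ge0$. Recall that $|\nabla d|=1$ a.e. in $\Omega$. In particular, the level sets of $d$ in $\Omega$ have measure zero.

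Under $(C_k)$, the distribution $\mu:=(k-1)/d-\Delta d$ is a nonnegative Radon measure on $\Omega$, and

$$\int_\Omega\phi\,d\mu=\int_\Omega\Big(\nabla\phi\cdot\nabla d+\frac{k-1}d\phi\Big)dx,\qquad\phi\in\mathrm{Lip}_c.\tag{2.2}$$

**Lemma 2.1.** *For $p\ge1$ and $0\le u\in\mathrm{Lip}_c$,*

$$I[u]=\int_\Omega D\,dx+\gamma^{p-1}\int_\Omega u^pd^{1-s}\,d\mu,\tag{2.3}$$

*where*

$$D:=d^{-s}\Big(|d\nabla u|^p-p(\gamma u)^{p-1}d\,\nabla u\cdot\nabla d+(p-1)(\gamma u)^p\Big)\ge0.$$

*Proof.* Take $\phi=u^pd^{1-s}$ in (2.2) and use $s-k=p\gamma$. Young's inequality gives $D\ge0$. ∎

# 3 Proof of Theorem A

## 3.1 A comparison function

In this subsection $C$ denotes constants depending only on $p,s,k,\alpha,\beta$. Put

$$\kappa:=\gamma-\alpha>0,\qquad m:=s-p\alpha=k+p\kappa,\qquad\theta:=\frac{k+\beta}{2(m+\beta)}\in(0,1).$$

Theorem A follows from a statement in which no norm appears.

**Theorem 3.1.** *Under the assumptions of Theorem A, let $0\le u\in\mathrm{Lip}_c$. There is $w\in\mathrm{Lip}_c$ with $0\le w\le u$ such that*

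$$E[w]\le C\,I[u]\tag{3.1}$$

*and*

$$\nu(\{4d^{-\alpha}w>\tau\})\ge\theta\,\nu(\{d^{-\alpha}u>\tau\})\quad\text{for all }\tau>0.\tag{3.2}$$

*Proof.* Set $U=d^{-\alpha}u$, $\xi=d\,\nabla U$ and $e=\nabla d$.

*Step 1: two pointwise inequalities.* Since $d\nabla u=d^\alpha(\xi+\alpha Ue)$, we have

$$d^mD=|\xi+\alpha Ue|^p-p(\gamma U)^{p-1}(\xi+\alpha Ue)\cdot e+(p-1)(\gamma U)^p.\tag{3.3}$$

We claim that, a.e. on $\{U>0\}$,

$$|\xi|^p\le C(d^mD+U^p),\qquad\xi\cdot e\ge\frac\kappa2U-C\,\frac{d^mD}{U^{p-1}}.\tag{3.4}$$

By homogeneity we may take $U=1$. Only two vectors are involved, so we may also take $\xi\in\mathbb R^2$ and $e=(1,0)$. The right hand side of (3.3) is then a continuous function of $\xi$, asymptotic to $|\xi|^p$ at infinity. By strict convexity of $|\cdot|^p$, it is positive except at $\xi=\kappa e$. Near that point $\kappa/2-\xi\cdot e<0$. Both inequalities follow.

*Step 2: an estimate at one level.* Fix $t=2^j$, $j\in\mathbb Z$, and put

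$$A_j=\{t<U<2t\},\qquad F_j=\{U\ge2t\},\qquad z=\min\{(U/t-1)_+,1\}.$$

Suppose that $\nu(F_j)>0$. As the level sets of $d$ are null, there is $\ell=\ell_j>0$ such that

$$\nu(F_j\cap\{d>\ell\})=\theta\,\nu(F_j).\tag{3.5}$$

Define

$$\eta=\min\{1,d/\ell\}^{(m+\beta)/p},\qquad\omega=d^{-m}\eta^p=\min\{\ell^{-m-\beta}d^\beta,\ d^{-m}\}.$$

We will prove that

$$t^p\int_\Omega z^p\omega\,dx\le C\,I_j,\qquad\text{where}\quad I_j:=\int_{A_j}D\,dx+t^p\int_{\{U>t\}}d^{1-m}d\mu.\tag{3.6}$$

Apply (2.2) with $\phi=z^{p+1}\omega\,d$. The left hand side is at most $\int_{\{U>t\}}d^{1-m}d\mu$. For the right hand side, note that

$$\nabla(\omega\,d)\cdot\nabla d+(k-1)\omega=\begin{cases}(k+\beta)\,\omega&\text{if }d<\ell,\\-(m-k)\,\omega&\text{if }d>\ell.\end{cases}$$

The integrand vanishes a.e. on $\{U\le t\}$. On $F_j$ we have $z=1$ and $\nabla z=0$ a.e. By (3.5), the integral over $F_j$ is therefore at least

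$$\ell^{-m-\beta}\nu(F_j)\big[(k+\beta)(1-\theta)-(m-k)\theta\big]=\frac{k+\beta}2\,\ell^{-m-\beta}\nu(F_j)\ge\frac{k+\beta}2\int_{F_j}\omega\,dx.$$

On $A_j$ we have $U=t(1+z)$ and $d\nabla z=\xi/t$. Using (3.4), $m-k=p\kappa$ and $\omega\,d^m\le1$, we find that the integrand there is at least

$$\begin{aligned}\omega z^p\Big[(p+1)\frac{\xi\cdot e}t-p\kappa z\Big]&\ge\kappa\,\omega z^p\Big[\frac{p+1}2(1+z)-pz\Big]-Ct^{-p}D\\&\ge\kappa\,\omega z^p-Ct^{-p}D,\end{aligned}$$

because $0\le z\le1$. Adding the two contributions gives (3.6).

*Step 3: construction of $w$.* Put $w_j=d^\alpha\,t\,z^2\eta$ if $\nu(F_j)>0$, and $w_j=0$ otherwise. Since $tz\le U$, we have $0\le w_j\le u$. Moreover,

$$d\,|\nabla w_j|\le d^\alpha\eta\,\big(2z|\xi|\chi_{A_j}+Ctz^2\big).\tag{3.7}$$

By the first inequality in (3.4),

$$d^{p-s}|\nabla w_j|^p\le C\omega z^p\big(|\xi|^p\chi_{A_j}+t^p\big)\le C\big(D\chi_{A_j}+t^pz^p\omega\big).$$

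Hence (3.6) yields $E[w_j]\le CI_j$.

Let $w=\sup_jw_j$. By (3.7) and $tz\le U$, the $w_j$ have a common Lipschitz constant. So $w\in\mathrm{Lip}_c$, and $w$ is the uniform limit of the finite maxima $\max_{|j|\le J}w_j$. The energy of a finite maximum is at most the sum of the energies. By lower semicontinuity,

$$E[w]\le\sum_jE[w_j]\le C\sum_jI_j.$$

The sets $A_j$ are disjoint, $\sum_j2^{jp}\chi_{\{U>2^j\}}\le2U^p$, and $U^pd^{1-m}=u^pd^{1-s}$. Thus $\sum_jI_j\le CI[u]$ by (2.3), and (3.1) follows.

Finally, let $\tau>0$ satisfy $\nu(\{U>\tau\})>0$, and choose $j$ with $2^{j+1}\le\tau<2^{j+2}$. Then $\{U>\tau\}\subset F_j$. On $F_j\cap\{d>\ell_j\}$ we have $d^{-\alpha}w\ge2^j>\tau/4$. So (3.2) follows from (3.5). ∎

*Proof of Theorem A.* The second inequality in (1.2) is obvious. For the first, take $u$ and $w$ as above, and let $U=d^{-\alpha}u$, $W=d^{-\alpha}w$. By (3.2), $U^*(r)\le4W^*(\theta r)$ for all $r>0$. Therefore $\int_0^rU^*\le(4/\theta)\int_0^rW^*$, and (2.1) gives $N(u)\le(4/\theta)N(w)$. Consequently

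$$\mathcal S(N)\,N(u)^p\le(4/\theta)^pE[w]\le C\,I[u].\qquad∎$$

## 3.2 Consequences

Let $s=p>1$ and $R:=\sup_\Omega d$. For $p<n$ write $p^*=np/(n-p)$, and let $S_{n,p}$ be the best constant in $\|\nabla u\|_p^p\ge S_{n,p}\|u\|_{p^*}^p$.

**Corollary 3.2.** *Let $\Omega$ satisfy $(C_k)$ with $k<p$. The following hold for all $u\in C_c^\infty(\Omega)$.*

*(i) If $p<n$, then $I[u]\ge c(p,k)\,S_{n,p}\|u\|_{p^*}^p$ and $I[u]\ge c(n,p,k)\|u\|_{L^{p^*,p}}^p$.*

*(ii) If $p<n$ and $p<q\le p^*$, then*
$$I[u]\ge c(n,p,q,k)\Big(\int_\Omega d^{\,n(q-p)/p-q}|u|^qdx\Big)^{p/q}.$$

*(iii) If $1\le q\le p$, then $I[u]\ge c(p,k)\,\|d\|_{L^{pq/(p-q)}(\Omega)}^{-p}\|u\|_q^p$.*

*(iv) If $p>n$, then $I[u]\ge c(n,p,k)\,R^{n-p}\|u\|_\infty^p$.*

*Proof.* By Theorem A it suffices to prove each inequality with $E$ in place of $I$. Then (i) is the Sobolev inequality and its Lorentz form. Statement (ii) follows from Hölder's inequality, applied between the Hardy and Sobolev inequalities. Its weight $d^b$ is admissible, since $b+k+q\gamma=(n-k)(q/p-1)>0$. Statement (iii) follows from Hölder's and Hardy's inequalities. Statement (iv) follows from Morrey's estimate $|u(x)|\le C(n,p)\,d(x)^{1-n/p}\|\nabla u\|_p$. ∎

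**Remark 3.3.** For $k=1$, (i) contains the results of [FL] and [BKS] for convex sets, and (ii) contains the boundary case of [FMT2], Theorem 1.1(i). When $p>n$ one may take $k=n$, so that Theorem A, (iii) and (iv) apply to every open set.

# 4 Proof of Theorem B

Let $p=1$ and $K:=s^s/(s-1)^{s-1}$. To a function $0\le f\in\mathrm{Lip}_c$ we associate the nonnegative measure

$$\sigma_f:=(|\nabla f|-\nabla f\cdot\nabla d)\,dx+f\mu.$$

Lemma 2.1 says that $I[f]=\int d^{1-s}d\sigma_f$. If $\psi\ge0$ is locally Lipschitz on $(0,\infty)$, then (2.2) with $\phi=\psi(d)f$ gives

$$\int_\Omega\psi(d)\,d\sigma_f\ge\int_\Omega\psi'(d)f\,dx.\tag{4.1}$$

This is the mechanism of Theorems 2.11 and 2.13 in [P].

**Lemma 4.1.** *Let $0\le f\in\mathrm{Lip}_c$ and $L>0$. If $E[w]\ge L\int w\,dx$ for all Lipschitz $w$ with $0\le w\le f$, then $I[f]\ge(L/K)\int f\,dx$.*

*Proof.* After a dilation we may assume $L=K$. Let $\eta:(0,\infty)\to[0,1]$ be Lipschitz and nondecreasing, and let $w=\eta(d)f$. The triangle inequality gives $\sigma_w\le\eta(d)\sigma_f$. Hence

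$$K\int_\Omega w\,dx\le E[w]\le\int_\Omega\eta(d)\,d^{1-s}d\sigma_f+(s-1)\int_\Omega w\,d^{-s}dx.$$

Set $a=(s-1)/s$ and $b=a^{s-1}$, so that $b<1$ and $bK=s$. Letting $\eta$ increase to $\chi_{(a,\infty)}$ and multiplying by $b$, we get

$$b\int_{\{d>a\}}d^{1-s}d\sigma_f\ge\int_{\{d>a\}}\big(s-b(s-1)d^{-s}\big)f\,dx.\tag{4.2}$$

Now choose

$$\psi(t)=t\quad(t\le a),\qquad\psi(t)=\big(s-(s-1)t-bt^{1-s}\big)_+\quad(t\ge a).$$

The two formulas agree at $t=a$. The expression in parentheses is concave and positive at $a$, so it is decreasing wherever it is negative on $(a,\infty)$. It follows that

$$\psi'(t)\ge-(s-1)+b(s-1)t^{-s}\quad\text{for a.e. }t>a.\tag{4.3}$$

By convexity, $s-(s-1)t\le t^{1-s}$. As $a,b<1$, we obtain

$$\psi(t)+b\,t^{1-s}\chi_{(a,\infty)}(t)\le t^{1-s}\quad\text{for all }t>0.$$

Put $t=d$ and integrate against $\sigma_f$. By (4.1), (4.2) and (4.3),

$$I[f]\ge\int_\Omega\psi'(d)f\,dx+\int_{\{d>a\}}\big(s-b(s-1)d^{-s}\big)f\,dx\ge\int_\Omega f\,dx.\qquad∎$$

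*Proof of (1.3).* We may assume $\mathcal S:=\mathcal S(N)>0$. Let $0\le u\in\mathrm{Lip}_c$, with $M=\max u>0$. For an integer $J\ge1$, put $\varepsilon=M/J$ and

$$G_i=\{u>i\varepsilon\},\qquad f_i=\min\{(u-i\varepsilon)_+,\varepsilon\}.$$

All sums below run over $0\le i<J$. We have $u=\sum f_i$ and $I[u]=\sum I[f_i]$.

If $0\le w\le f_i$, then $w$ vanishes outside $G_i$. Comparing $w$ with its average over $G_i$ by means of (2.1), we find

$$N(w)\ge\frac{N(\chi_{G_i})}{|G_i|}\int_\Omega w\,dx.$$

So Lemma 4.1 applies to $f_i$ with $L=\mathcal S\,N(\chi_{G_i})/|G_i|$. Since $\int f_i\ge\varepsilon|G_{i+1}|$ and $N(u)\le\sum\varepsilon N(\chi_{G_i})$, we obtain

$$\frac K{\mathcal S}\,I[u]\ge\sum\varepsilon N(\chi_{G_i})\frac{|G_{i+1}|}{|G_i|}\ge N(u)-N(\chi_{G_0})\sum\varepsilon\Big(1-\frac{|G_{i+1}|}{|G_i|}\Big).$$

The last sum is the integral over $(0,M)$ of a step function with values in $[0,1]$. As $J\to\infty$, this function tends to zero at each continuity point of $t\mapsto|\{u>t\}|$. Hence the sum tends to zero, and (1.3) follows. ∎

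**Example 4.2** (**Equality in Theorem B**). Let $\Omega=\{0<x_n<2\}$, $k=1$ and $N=\|\cdot\|_1$. The field $T=-K(1-d)\nabla d$ has divergence $K$. Also $|T|\le d^{1-s}$, because $\max_{[0,1]}t^{s-1}(1-t)=1/K$. Integrating by parts, we get $\mathcal S\ge K$.

Next let $\eta$ be Lipschitz and nondecreasing, with $\eta=0$ near $0$ and $\eta(1)=1$. Fix $0\le\varphi\in C_c^\infty(\mathbb R^{n-1})$, not identically zero, and let $u=\eta(d)\varphi(\delta x')$. As $\delta\downarrow0$,

$$\frac{I[u]}{\|u\|_1}\to\frac{\int_0^1(\eta\,t^{1-s})'\,dt}{\int_0^1\eta\,dt}=\frac1{\int_0^1\eta\,dt}.$$

Letting $\eta\uparrow1$ gives $\mathcal B\le1$. Together with (1.3), this shows that $\mathcal S=K$ and $\mathcal B=1$.

**Remark 4.4.** The full range of weights in Theorem A is not available for $p=1$. In a strip, $N(u)=\int|u|/d$ has $\mathcal S(N)>0$, whereas $\mathcal B(N)=0$ by [P], Theorem D.

# 5 Proof of Theorem C

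From now on $k=1$ and $p=s=2$. Let $F\in C^{1,1}_{loc}(0,\infty)$ and $v\in\mathrm{Lip}_c$. Taking $\phi=(FF')(d)\,v^2$ in (2.2) gives

$$\int_\Omega|\nabla(Fv)|^2dx=\int_\Omega\big(F^2|\nabla v|^2-FF''v^2\big)dx+\int_\Omega FF'v^2\,d\mu,\tag{5.1}$$

where $F$ and its derivatives are evaluated at $d$. We use this identity with the ground states of the two problems in a strip. Let $V(t)=z_0^2+1/(4t^2)$, and for $0<t\le1$ set

$$f(t)=\sqrt t\,J_0(z_0t),\qquad g(t)=g_1\sin(\pi t/2).$$

The constant $g_1>0$ is fixed by

$$\frac{\pi^2}4g_1^2=V(1)f(1)^2.\tag{5.2}$$

On $(0,1]$ both functions are positive, $f''=-Vf$ and $g''=-\pi^2g/4$. Also $f'(1)=g'(1)=0$. We extend $f$ and $g$ as constants to $t\ge1$.

**Lemma 5.1.** *We have $ff'\ge gg'$ and $f\ge g$ on $(0,\infty)$.*

*Proof.* Since $f(0+)=g(0+)=0$, the second inequality follows from the first. Let $q=ff'-gg'$ on $(0,1]$. Then $q(1)=0$, and $q'(1)=0$ by (5.2). The function $gg'$ is a multiple of $\sin\pi t$, and $(ff')''=-4Vff'-V'f^2$. Therefore

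$$q''+\pi^2q=(\pi^2-4z_0^2)ff'+\frac f{t^2}\Big(\frac f{2t}-f'\Big)=:\rho.$$

We have $f'\ge0$, since $f$ is concave and $f'(1)=0$. Moreover $f/(2t)-f'=z_0\sqrt t\,J_1(z_0t)\ge0$. Thus $\rho\ge0$, and

$$q(t)=\frac1\pi\int_t^1\sin\big(\pi(\tau-t)\big)\rho(\tau)\,d\tau\ge0.\qquad∎$$

**Theorem 5.2.** *Let $\Omega$ satisfy $(C_1)$, let $r>0$ and $u\in\mathrm{Lip}_c$, and set $w=(g/f)(d/r)\,u$. Then*

$$I[u]-\frac{z_0^2}{r^2}\int_\Omega u^2dx\ \ge\ \int_\Omega|\nabla w|^2dx-\frac{\pi^2}{4r^2}\int_\Omega w^2dx.\tag{5.3}$$

*Proof.* By scaling, let $r=1$. Write $u=f(d)v$, so that $w=g(d)v$. By (5.1), the difference of the two sides of (5.3) is

$$\int_\Omega(f^2-g^2)|\nabla v|^2dx+\int_\Omega(ff'-gg')v^2d\mu+\int_{\{d>1\}}\Big(\frac{\pi^2}4g_1^2-V(d)f(1)^2\Big)v^2dx.$$

The first two terms are nonnegative by Lemma 5.1. The third is nonnegative by (5.2), as $V$ is decreasing. ∎

*Proof of (1.4).* The upper bound is obvious. Suppose that $\Lambda_j<z_0^2/r^2$. Then the left hand side of (5.3) is negative definite on some $j$-dimensional subspace of $\mathrm{Lip}_c$. The map $u\mapsto w$ is linear and injective, so the right hand side is negative definite on a $j$-dimensional subspace as well. Hence $\lambda_j<\pi^2/(4r^2)$. Letting $z_0^2/r^2$ decrease to $\Lambda_j$ gives $c_0\lambda_j\le\Lambda_j$. ∎

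**Example 5.3** (**Equality in Theorem C**). For $0<\tau<1$ define

$$\chi_\tau(t)=\min\Big\{1,\frac{(\log(t/\tau^2))_+}{\log(1/\tau)}\Big\},\qquad\text{so that}\quad\int_0^\infty t\,\chi_\tau'(t)^2dt=\frac1{\log(1/\tau)}.\tag{5.4}$$

In the strip $\{0<x_n<2\}$ we have $\lambda_j=\pi^2/4$ for every $j$. The measure $\mu$ is supported on $\{d=1\}$, where $f'=0$. So (5.1) gives

$$I[fv]-z_0^2\|fv\|_2^2=\int_\Omega f^2|\nabla v|^2dx\le\int_\Omega d\,|\nabla v|^2dx.$$

Take $v=\chi_\tau(d)\varphi(\delta x')$, with $\varphi$ as in Example 4.2. Then $I[fv]/\|fv\|_2^2\to z_0^2$ as $\delta,\tau\downarrow0$. Using $j$ translates with disjoint supports, we find $\Lambda_j\le z_0^2=c_0\lambda_j$.

# 6 Proof of Theorem D

## 6.1 The ground state of the ball

In $B$ we have $\mu=(n-1)|x|^{-1}dx$. Identity (5.1) with $F=\sqrt t$ leads to the one-dimensional problem

$$\lambda:=\inf_v\frac{\int_0^1\big((1-r)v'^2+\frac{n-1}{2r}v^2\big)r^{n-1}dr}{\int_0^1(1-r)v^2r^{n-1}dr},$$

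the infimum being over nonzero functions for which the numerator is finite. Applying this inequality along each radius, we get

$$\Lambda_1(B)\ge\lambda.\tag{6.1}$$

The weight $(1-r)r^{n-1}$ behaves like the radial measure of $\mathbb R^n$ near $r=0$, and like that of $\mathbb R^2$ near $r=1$. By Rellich's theorem there is therefore a minimizer $v_0$, positive on $(0,1)$, and $\lambda>0$.

Both endpoints are regular singular points of the Euler–Lagrange equation. The indices are $0,\,2-n$ at $r=0$ and $0,\,0$ at $r=1$. At each endpoint the unbounded Frobenius solution has infinite energy. Hence $v_0$ is smooth and positive on $[0,1]$. We regard it as a radial Lipschitz function on $\overline B$.

For a bounded open convex set $G$, with distance function $d$, and for $v$ Lipschitz on $\overline G$, put

$$Q_G[v]:=\int_G\big(d|\nabla v|^2+v\nabla v\cdot\nabla d-\lambda\,d\,v^2\big)dx+\frac12\int_{\partial G}v^2dS.$$

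**Lemma 6.1.** *We have $Q_B[v_0]=0$. If $Q_G[v]<0$ for some $v$, then $\Lambda_1(G)<\lambda$.*

*Proof.* Take $\phi=v^2\min\{1,(d/\tau-1)_+\}$ in (2.2) and let $\tau\downarrow0$. This gives $\int v^2d\mu=2\int v\nabla v\cdot\nabla d\,dx+\int_{\partial G}v^2dS$. So

$$Q_G[v]=\int_Gd\,(|\nabla v|^2-\lambda v^2)\,dx+\frac12\int_Gv^2d\mu,$$

and the first claim follows. For the second, let $u=\sqrt d\,\chi_\tau(d)v$. By (5.1), $I[u]-\lambda\|u\|_2^2=Q_G[\chi_\tau(d)v]$. The level sets of $d$ have area at most $|\partial G|$. Hence (5.4) and dominated convergence show that this quantity tends to $Q_G[v]$ as $\tau\downarrow0$. ∎

## 6.2 Removing a cap

Let $\Omega=\Omega_\delta$ and $t=1-|x|$. Constants in this subsection depend only on $n$. The distance function of $\Omega$ is

$$d=t-\psi,\qquad\psi:=(\delta^2-|x|+x_n)_+.$$

On $P:=B\cap\{\psi>0\}$ we have $\nabla\psi=e_n-x/|x|$, and so

$$0<\psi\le\delta^2,\qquad\nabla\psi\cdot\nabla t=\tfrac12|\nabla\psi|^2=1-\frac{x_n}{|x|}<\frac{\delta^2}{|x|}.\tag{6.2}$$

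The set $P\cap\{|x|=r\}$ is the spherical cap where $1-x_n/r<\delta^2/r$. Its area is at most $C\delta^{n-1}r^{(n-1)/2}$. For $1/2\le r\le1$ its angular radius is comparable to $\delta$. It follows that

$$\int_B(\psi+|\nabla\psi|^2)\,dx\le C\delta^{n+1},\qquad\int_{\{|x|=r\}}|\nabla\psi|^2dS\ge c\,\delta^{n+1}\quad(\tfrac12\le r\le1).\tag{6.3}$$

We first compare $Q_\Omega[v_0]$ with $Q_B[v_0]=0$. There are three differences.

- Since $v_0$ is radial, (6.2) shows that the two volume integrands differ on $\Omega$ by $O(\psi+|\nabla\psi|^2)$.
- The set $B\setminus\Omega$ has volume $O(\delta^{n+1})$.
- A spherical cap of $\partial B$ is replaced by a flat disc. Their areas are $O(\delta^{n-1})$ and differ by $O(\delta^{n+1})$. On both, $v_0=v_0(1)+O(\delta^2)$.

Together with (6.3), this gives

$$Q_\Omega[v_0]=O(\delta^{n+1}).\tag{6.4}$$

We now perturb $v_0$ so as to gain a logarithm. Let $\zeta(t)$ be continuous, equal to $1$ on $[2\delta,1/4]$, equal to $0$ outside $(\delta,1/2)$, and linear on the two remaining intervals. Set

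$$y=\frac{v_0\,\zeta(t)}{2t}\,\psi.$$

This function vanishes outside $P':=P\cap\{\delta<t<1/2\}$. There $d\ge\delta-\delta^2$, so $y$ has compact support in $\Omega$. On $P'$,

$$y=O(\delta^2/t),\qquad\nabla y=\frac{v_0\zeta}{2t}\nabla\psi+O(\delta^2/t^2)\,\nabla t.\tag{6.5}$$

We have $Q_\Omega[v_0+y]=Q_\Omega[v_0]+L+Q_\Omega[y]$, where

$$L=\int_\Omega\big(2d\,\nabla v_0\cdot\nabla y+\nabla(v_0y)\cdot\nabla d-2\lambda\,d\,v_0y\big)dx.$$

With $t$ in place of $d$ this integral vanishes, by the equation for $v_0$. Therefore, by (6.2) and (6.5),

$$\begin{aligned}L&=-\int_{P'}\big(2\psi\,\nabla v_0\cdot\nabla y+\nabla(v_0y)\cdot\nabla\psi-2\lambda\psi\,v_0y\big)dx\\&=\int_{P'}\Big(-\frac{v_0^2\zeta}{2t}|\nabla\psi|^2+O(\delta^4/t^3)\Big)dx.\end{aligned}$$

The same estimates, with $d\le t$ and $\lambda>0$, give

$$Q_\Omega[y]\le\int_{P'}\big(t|\nabla y|^2+y\nabla y\cdot(\nabla t-\nabla\psi)\big)dx=\int_{P'}\Big(\frac{v_0^2\zeta^2}{4t}|\nabla\psi|^2+O(\delta^4/t^3)\Big)dx.$$

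The error terms contribute at most $C\delta^{n+3}\int_\delta^{1/2}t^{-3}dt\le C\delta^{n+1}$. Using (6.4) and the lower bound in (6.3), we conclude that

$$Q_\Omega[v_0+y]\le C\delta^{n+1}-\int_{P'}\frac{v_0^2\,\zeta(2-\zeta)}{4t}|\nabla\psi|^2dx\le\delta^{n+1}\Big(C-c\log\frac1{8\delta}\Big).$$

This is negative for small $\delta$. By Lemma 6.1 and (6.1), $\Lambda_1(\Omega_\delta)<\lambda\le\Lambda_1(B)$.

The volume, perimeter and diameter of $\Omega_\delta$ do not exceed those of $B$. Any one of them can thus be restored by a dilation with factor at least $1$, which does not increase $\Lambda_1$. This proves the last assertion of Theorem D. ∎
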